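\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{pr}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\newtheorem{uw}[tw]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}

\title{A short computation of slow entropy for Arnol'd and Kochergin flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kanigowski's formulas for the slow
entropy of two families of special flows over rotations. For almost every
rotation number, an asymmetric logarithmic singularity of the roof gives slow
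entropy $1$ in the scale $n(\log n)^\tau$, and a singularity $x^{-\gamma}$
gives $1+\gamma$ in the scale $n^\tau$. Both lower bounds follow from one
counting estimate for Birkhoff sums, valid at every point of the circle. No
Ratner-type property is used, and one of the two arithmetic assumptions in the
logarithmic case is removed.
\end{abstract}

\tableofcontents

\section{Introduction}

An area-preserving flow on a surface has zero entropy, but its fixed points can
make it mixing. Kochergin \cite{Koc} proved this for degenerate saddles, and
Sinai and Khanin \cite{SK} for Arnol'd's example with a saddle loop. In both
cases nearby orbits pass the fixed point at different speeds and slide apart
along the flow direction. The slow entropy of Katok and Thouvenot \cite{KT}
turns the rate of this shearing into an isomorphism invariant. Kanigowski
\cite{Kan} computed it for both families (see also \cite[Section 4.9]{KKW}).
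Our purpose is to simplify that computation.

The flows in question are special flows over the rotation $x\mapsto x+\alpha$
of $\T=\R/\Z$. The roof $f$ is positive and $C^2$ on $(0,1)$, and
\begin{equation}\label{roof}
\lim_{x\to0^+}\frac{f''(x)}{h''(x)}=A,\qquad
\lim_{x\to0^+}\frac{f''(1-x)}{h''(x)}=B,\qquad A,B>0.
\end{equation}
We speak of
\begin{enumerate}
\item an \emph{Arnol'd flow} if $h(x)=-\log x$ and $A\neq B$;\footnote{In
\cite{Kan} limits are also prescribed for $f$ and $f'$. By l'H\^opital's rule
they are determined by \eqref{roof}. The asymmetry condition is printed there as
$A_i+B_i\ne0$. We read it as $A\ne B$, in agreement with the abstract and the
proofs of that paper.}
\item a \emph{Kochergin flow} if $h(x)=x^{-\gamma}$ with $0<\gamma<1$.
\end{enumerate}
Let $(q_n)$ be the continued fraction denominators of $\alpha$. Let $\cD$ be the
set of irrationals such that
$$
q_{n+1}\le C(\alpha)\,q_n\log q_n\,(\log n)^2\qquad(n\ge2).
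$$
This set has full measure by Khinchin's theorem \cite{Khi}. The $\beta$-slow
entropy $h^\beta_s$ is recalled in Section \ref{sec.def}.

\begin{tw}\label{main}
An Arnol'd flow with $\alpha\in\cD$ has $h_s^\beta=1$ in the scale
$a_n(\tau)=n(\log n)^\tau$, for every $\beta\in(0,1]$.
\end{tw}

\begin{tw}\label{main2}
A Kochergin flow with $\alpha\in\cD$ and exponent $\gamma\in(0,1)$ has
$h_s^\beta=1+\gamma$ in the scale $a_n(\tau)=n^\tau$, for every
$\beta\in(0,1]$.
\end{tw}

These are Theorems 1.1 and 1.2 of \cite{Kan}, except that the first is proved
there only for $\alpha$ in a smaller set $\cD\cap\mathcal E$.

The difficulty is in the lower bounds, for which \cite{Kan} has two different
arguments. For Arnol'd flows it establishes a parabolic divergence property,
following the work of Fayad and Kanigowski \cite{FK} on Ratner's property; this
is where $\mathcal E$ enters. For Kochergin flows it sorts the times at which
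two orbits are close by the dyadic size of their horizontal distance, and uses
an almost sure quantitative law of large numbers to control the shear.

We treat both flows by one argument. It keeps the idea of sorting times by
horizontal distance, which is also used in \cite{KRV,KW} and goes back to
Ratner \cite{Rat}. Three changes make it short.
\begin{itemize}
\item Birkhoff sums of $f$ deviate from their mean by a power less than one.
Hence a horizontal distance below $\delta$ cannot be replaced by another such
distance within time about $\delta^{-b}$, for some $b>1$. We can therefore use
the scales $\eta^{b^j}$ instead of $2^{-j}$. Along these scales any negative
power of $|\log\delta|$ is summable, so a weak shearing estimate is enough.
\item This weak estimate holds at \emph{every} point, by direct counting. The
only good set we need has merely positive measure, and we build it into the
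partition.
\item We obtain a tiny horizontal distance at a positive proportion of times,
rather than at one time. Fubini's theorem then bounds the measure of a Hamming
ball, and there is no need to follow the two orbits back to time zero.
\end{itemize}
The sources of shear are the classical ones: the non-zero mean of the truncated
derivative for Arnol'd flows \cite{SK}, and convexity for Kochergin flows
\cite{Koc}, used much as in the appendix of \cite{Kan}. The upper bound, as in
\cite{Kan}, comes from orbits that stay close for the whole time. Beyond basic
ergodic theory and continued fractions, we quote only the Denjoy--Koksma
inequality.

\paragraph{Plan of the paper.} Section \ref{sec.def} fixes notation. In Section
\ref{sec.shear} we define the shearing property and reduce both theorems to it.
Section \ref{Arn} verifies it for Arnol'd flows, and Section \ref{Koch} for
Kochergin flows.

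\section{Notation and definitions}\label{sec.def}

We write $\|x\|$ for the distance from $x$ to $\Z$, $\lambda$ for Lebesgue
measure on $\T$, and $|E|$ for the measure of a set of times $E\subset\R$.
Constants $C$ may change from line to line. They depend only on $f$, $\alpha$
and parameters already fixed. The symbol $o(1)$ refers to $\delta\to0$,
uniformly in the remaining variables.

\subsection{Slow entropy}

Let $(T_t)$ be a flow preserving a probability measure $\mu$, and let $\cP$ be a
finite measurable partition. The \emph{name} of a point $p$ is the function on
$[0,r]$ recording the atom that contains $T_tp$. The Hamming distance $d_r$
between two words indexed by $[0,r]$ is the proportion of times at which they
differ. We write $d_r(p,p')$ for the distance between the names of $p$ and $p'$.
Let $S^r_\cP(\epsilon,\beta)$ be the least number of $d_r$-balls of radius
$\epsilon$ that cover the names of a set of measure greater than
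$\beta-\epsilon$. Then
$$
h_s^\beta=\sup_\cP\ \lim_{\epsilon\to0}\
\sup\Big\{\tau>0:\ \liminf_{r\to\infty}
\frac{S^r_\cP(\epsilon,\beta)}{a_r(\tau)}>0\Big\}.
$$
We use the two scales at real $r\ge3$. Replacing $r$ by its integer part, as in
\cite{Kan}, changes nothing.

\subsection{Special flows}

Give $f(0)$ any positive value, so that $\inf f>0$. Multiplying $f$ by a
constant rescales time and does not affect $h^\beta_s$ in our scales, so we
assume $\int f\,d\lambda=1$. For $g:\T\to\R$ and $n\ge0$ put
$g^{(n)}(x)=\sum_{0\le i<n}g(x+i\alpha)$. The special flow acts on
$\T^f=\{(x,s):0\le s<f(x)\}$. For $t\ge0$,
$$
T_t(x,s)=\big(x+n\alpha,\ s+t-f^{(n)}(x)\big),
$$
where $n\ge0$ is the only integer for which this point lies in $\T^f$. We call
$n$ the number of \emph{crossings} of the roof; it is at most $1+t/\inf f$. The
flow preserves the area $\mu$ and is ergodic, because the rotation is.

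For Arnol'd flows we set $\gamma=0$, and each flow is always considered in its
own scale. Thus both theorems assert that $h^\beta_s=1+\gamma$. By \eqref{roof}
and l'H\^opital's rule, $f(x)\sim Ah(x)$ and $f(1-x)\sim Bh(x)$ as $x\to0^+$,
and $f$ is monotone on each side of $0$ near $0$. Moreover, for $x\ne0$,
\begin{equation}\label{der}
|f'(x)|\le C\|x\|^{-1-\gamma},\qquad
C^{-1}\|x\|^{-2-\gamma}-C\le f''(x)\le C\|x\|^{-2-\gamma}.
\end{equation}

\subsection{Denjoy--Koksma estimates}

The Denjoy--Koksma inequality \cite[Chapter VI.3]{Her} states that for every
$g$ of bounded variation on $\T$, every denominator $q$ of $\alpha$ and every
$x\in\T$,
\begin{equation}\label{DK}
\Big|g^{(q)}(x)-q\int g\Big|\le\Var g .
\end{equation}
Let $\alpha\in\cD$. Since $n\le C\log(q_n+1)$, for every large $u$ there is a
denominator $q$ with
\begin{equation}\label{gap}
u\le q\le Cu\log u\,(\log\log u)^2 .
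\end{equation}
Also $q_{n+1}\le Cq_n\log^2(q_n+1)$ for all $n$. As
$\|k\alpha\|\ge 1/(2q_{n+1})$ for $q_n\le|k|<q_{n+1}$, we get
\begin{equation}\label{dio}
\|k\alpha\|\ge\frac1{C|k|\log^2(|k|+1)}\qquad(k\neq0).
\end{equation}
The greedy algorithm writes any $m\ge1$ as a sum of denominators. It uses at
most $C\log(m+1)$ different ones, each at most $C\log^2(m+1)$ times. So
\eqref{DK} gives, for every $x$,
\begin{equation}\label{disc}
\Big|g^{(m)}(x)-m\int g\Big|\le C\log^3(m+1)\Var g .
\end{equation}

\section{The shearing property}\label{sec.shear}

The following set records the times at which the points $x$ and $x+\delta$ have
accumulated nearly equal roof sums:
$$
\cN(x,\delta,N)=\big\{n\in\Z:\ 0\le n<N,\
|f^{(n)}(x+\delta)-f^{(n)}(x)|\le1\big\}.
$$

\begin{df}\label{shear}
The flow is \emph{$\tau$-shearing} if there is $\sigma>0$ such that
$$
\#\cN(x,\delta,N)\le N\,\big(\log(1/|\delta|)\big)^{-\sigma}
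$$
for all sufficiently small $\delta\ne0$, all $x\in\T$, and all integers $N\ge3$
satisfying $a_N(\tau)\ge1/|\delta|$ and $N\le\delta^{-2}$.
\end{df}

Since $\cN(x,-\delta,N)=\cN(x-\delta,\delta,N)$, it suffices to check this for
$\delta>0$. When doing so we write $\phi(z)=f(z+\delta)-f(z)$ and use the
following consequence of the cocycle identity: for $m\ge1$,
\begin{equation}\label{coc}
n,\ n+m\in\cN(x,\delta,N)\quad\Longrightarrow\quad
|\phi^{(m)}(x+n\alpha)|\le2 .
\end{equation}

The next two propositions apply to both families of flows.

\begin{pr}\label{upper}
For every irrational $\alpha$, every finite partition $\cP$ and every
$\epsilon\in(0,1)$ there is $C$ such that
$S^r_\cP(\epsilon,1)\le C\,a_r(1+\gamma)$ for all large $r$.
\end{pr}

\begin{pr}\label{lower}
Let $\alpha\in\cD$, and let $\tau$ be such that $a_N(\tau)\ge N$ for $N\ge3$. If
the flow is $\tau$-shearing, then there is a finite partition $\cP$ such that,
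for every $\beta\in(0,1]$ and all small $\epsilon>0$,
$$
\liminf_{r\to\infty}\frac{S^r_\cP(\epsilon,\beta)}{a_r(\tau)}>0 .
$$
\end{pr}

Since $S^r_\cP(\epsilon,\beta)\le S^r_\cP(\epsilon,1)$, the first gives
$h^\beta_s\le1+\gamma$. The second gives $h^\beta_s\ge\tau$.

\subsection{Upper bound, proof of Proposition \ref{upper}}

Inside each atom choose a compact subset $K_i$ of the open region
$\{0<x<1,\ 0<s<f(x)\}$, so that $K=\bigcup K_i$ has measure greater than
$1-\epsilon^2/16$. Choose $\xi\in(0,1)$ such that any point of $\T\times\R$
within $\xi$ of a point of $K_i$, in each coordinate, lies in $\T^f$ and in no
$K_j$ with $j\ne i$.

For a small $\zeta>0$ put
$$
\delta=\frac{\zeta}{a_r(1+\gamma)},\qquad
N=\lceil r/\inf f\rceil+1,\qquad
v(x)=\min\big(1,\ C_1\delta\|x\|^{-1-\gamma}\big).
$$
If $C_1$ is large, then $v(x)<1$ implies $\|x\|>2\delta$, and hence, by
\eqref{der}, $|f(y)-f(x)|\le v(x)$ whenever $\|y-x\|\le\delta$. The integral of
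$v$ is at most $C\delta\log(1/\delta)$ if $\gamma=0$, and at most
$C\delta^{1/(1+\gamma)}$ if $\gamma>0$. In both cases
$\int v^{(N)}\le C\zeta^{1/(1+\gamma)}$ for large $r$, with $C$ independent of
$\zeta$.

By Markov's inequality and the integrability of $f$, we can fix $\zeta$ so that,
for all large $r$, the points $(x,s)$ with $v^{(N)}(x)\ge\xi/2$ form a set of
measure at most $\epsilon/4$. By Markov's inequality again, so do the points
whose orbit spends more than $\epsilon r/4$ of the time $[0,r]$ outside $K$.
Remove both sets from $K$. The remaining set $Z$ has measure greater than
$1-\epsilon$.

Let $p=(x,s)$ and $p'=(y,s')$ lie in $Z$, with $\|x-y\|\le\delta$ and
$|s-s'|\le\xi/2$. Then $|f^{(n)}(x)-f^{(n)}(y)|<\xi/2$ for $n\le N$. Suppose
that $t\in[0,r]$ and $T_tp=(x+n\alpha,s+t-f^{(n)}(x))\in K_i$. The point
$(y+n\alpha,s'+t-f^{(n)}(y))$ is within $\xi$ of $T_tp$ in each coordinate, so
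it lies in $\T^f$ and equals $T_tp'$. Hence $T_tp'\in K_i$ or $T_tp'\notin K$.
The two names can therefore differ only when one of the orbits is outside $K$,
and $d_r(p,p')\le\epsilon/2$. Finally, $K$ is covered by $C/\delta$ rectangles
of size $\delta\times\xi/2$. \qed

\subsection{Lower bound, proof of Proposition \ref{lower}}

The partition is built from the set provided by the next lemma.

\begin{lm}\label{sep}
There are a set $G\subset\T$ with $\lambda(G)>0$ and a number $b\in(1,2)$ such
that the following holds for all small $\delta>0$. If $z,z'\in G$, the integers
$m,m'$ lie in $[0,\delta^{-b}]$, and
$$
|f^{(m)}(z)-f^{(m')}(z')|\le1,\qquad \|(m-m')\alpha\|\le2\delta,
$$
then $m=m'$.
\end{lm}

Put $c=\frac12\inf f\le\frac12$ and $\kappa=c\lambda(G)/4$. For a large integer
$k$ and $\eta=1/k$, let $\cP$ consist of the sets
$$
P_i=\big(G\cap[(i-1)\eta,i\eta)\big)\times[0,c),\qquad 1\le i\le k,
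$$
and the complement $P_0$ of their union. Given $p,p'\in\T^f$, let $E$ be the set
of $t\in[0,r]$ for which $T_tp$ and $T_tp'$ lie in the same $P_i$ with $i\ge1$.
For $t\in E$, let $\Delta(t)\in(-\eta,\eta)$ be the first coordinate of $T_tp'$
minus that of $T_tp$.

\begin{lm}\label{key}
If $\eta$ is small enough, then for all $r\ge3$ and all $p,p'\in\T^f$,
$$
\big|\{t\in E:\ |\Delta(t)|>1/a_r(\tau)\}\big|\le\kappa r .
$$
\end{lm}

We deduce the proposition first and prove the lemmas afterwards.

\begin{proof}[Proof of Proposition \ref{lower}]
Fix $\eta$ as in Lemma \ref{key}. The set $G\times[0,c)$ has measure $4\kappa$.
Let $Y_r$ consist of the points whose orbit spends at least $3\kappa r$ of the
time $[0,r]$ in it. By the ergodic theorem, $\mu(Y_r)\to1$.

Fix $p\in Y_r$. Let $Q_t$ be the set of points of $\T\times[0,c)$ whose first
coordinate is within $1/a_r(\tau)$ of that of $T_tp$. Then
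$\mu(Q_t)\le1/a_r(\tau)$. If $d_r(p,p')\le\kappa$, then $|E|\ge2\kappa r$, so by
Lemma \ref{key} we have $T_tp'\in Q_t$ for a set of $t\in[0,r]$ of measure at
least $\kappa r$. Fubini's theorem and the invariance of $\mu$ give
$$
\kappa r\;\mu\{p':d_r(p,p')\le\kappa\}\le\int_0^r\mu(T_{-t}Q_t)\,dt
\le\frac r{a_r(\tau)} .
$$
Thus any ball of radius $\epsilon\le\kappa/2$ that contains the name of a point
of $Y_r$ covers a set of measure at most $1/(\kappa a_r(\tau))$. Consequently
$$
S^r_\cP(\epsilon,\beta)\ge\kappa\,a_r(\tau)\,
\big(\beta-\epsilon-\mu(\T^f\setminus Y_r)\big).
$$
This proves the proposition for $\epsilon<\min(\kappa/2,\beta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Put $\delta_j=\eta^{b^j}$ for $j\ge0$, so that $\delta_{j+1}=\delta_j^b$. The
set to be estimated is the union of the sets
$$
E_j=\big\{t\in E:\ \max\big(\delta_{j+1},1/a_r(\tau)\big)<|\Delta(t)|
\le\delta_j\big\}.
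$$
Fix $j$ and let $N=\lceil\min(r,1/\delta_{j+1})\rceil$. For $t\in E_j$ we have
$$
a_N(\tau)\ge\min\big(a_r(\tau),1/\delta_{j+1}\big)>1/|\Delta(t)|.
$$
Since $b<2$ and $\eta$ is small, also $3\le N\le\delta_j^{-2}\le\Delta(t)^{-2}$.
So Definition \ref{shear} applies to $\Delta(t)$ and $N$.

Fix $t_0\in E_j$. Let $z$ and $z'=z+\Delta(t_0)$ be the first coordinates of
$T_{t_0}p$ and $T_{t_0}p'$; both belong to $G$. Take
$t\in E_j\cap[t_0,t_0+cN]$, and let $m,m'$ be the numbers of crossings of the
two orbits during $(t_0,t]$. At times $t_0$ and $t$ both orbits have height in
$[0,c)$, so
\begin{equation}\label{times}
|f^{(m)}(z)-(t-t_0)|<c,\qquad |f^{(m')}(z')-(t-t_0)|<c .
\end{equation}
As $f\ge2c$, this gives $m,m'<(N+1)/2\le\min(N,\delta_j^{-b})$. Moreover
$$
\|(m'-m)\alpha\|=\|\Delta(t)-\Delta(t_0)\|\le2\delta_j .
$$
By Lemma \ref{sep}, $m=m'$. Now \eqref{times} shows that
$m\in\cN(z,\Delta(t_0),N)$, and that $t$ is within $c$ of $t_0+f^{(m)}(z)$. By
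the shearing property,
$$
\big|E_j\cap[t_0,t_0+cN]\big|\le2cN\,|\log\delta_j|^{-\sigma}.
$$
Since $t_0\in E_j$ was arbitrary, the same bound holds in every interval $I$ of
length $cN$: let $t_0$ approach the infimum of $E_j\cap I$. As $cN\le r$, at
most $2r/(cN)$ such intervals cover $[0,r]$. Therefore
$$
\sum_{j\ge0}|E_j|\le4r\sum_{j\ge0}|\log\delta_j|^{-\sigma}
=\frac{4r\,|\log\eta|^{-\sigma}}{1-b^{-\sigma}},
$$
which is at most $\kappa r$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sep}]
Choose $u>1$ with $f\in L^u$, then $\theta\in(1/u,1)$, and then $b\in(1,2)$
with $b\theta<1$. Put
$$
G=\{z:\ f(z+n\alpha)\le H(n+1)^\theta\ \text{ for all }n\ge0\}.
$$
The complement of $G$ has measure at most
$H^{-u}\int f^u\cdot\sum_{n\ge1}n^{-u\theta}$. We fix $H\ge1$ so that this is
less than $1$.

For $z\in G$ and $m\ge1$ we have $f^{(m)}(z)=g^{(m)}(z)$, where
$g=\min(f,Hm^\theta)$. Since $f$ is monotone on each side of $0$ near $0$,
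$\Var g\le Cm^\theta$. Also
$$
0\le1-\int g\le(Hm^\theta)^{1-u}\int f^u\le Cm^{\theta-1}.
$$
By \eqref{disc}, $|f^{(m)}(z)-m|\le Cm^\theta\log^3(m+1)$, and this is trivially
true for $m=0$ as well. Under the hypotheses of the lemma it follows that
$|m-m'|\le\delta^{-b\theta+o(1)}$. If $m\ne m'$, then \eqref{dio} gives
$\|(m-m')\alpha\|\ge\delta^{b\theta+o(1)}>2\delta$, a contradiction.
\end{proof}

\section{Arnol'd flows, proof of Theorem \ref{main}}\label{Arn}

Theorem \ref{main} follows from Propositions \ref{upper} and \ref{lower} and the
next statement, by letting $\tau\to1$.

\begin{pr}\label{shA}
An Arnol'd flow with $\alpha\in\cD$ is $\tau$-shearing for every $\tau\in(0,1)$.
\end{pr}

Away from the singularity the sums of $\phi$ drift at a constant rate. Only
passages near the singularity can cancel this drift, and we show that they are
too rare.

\begin{proof}
Write $\tau=1-4\omega$, with $0<\omega<1/4$. Let $\delta>0$, $x$ and $N$ be as
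in Definition \ref{shear}, and put $\cN=\cN(x,\delta,N)$ and
$\Lambda=\log(1/\delta)$. The condition $N(\log N)^\tau\ge1/\delta$ implies
$N\ge\delta^{-1}\Lambda^{4\omega-1}$. Set
$$
m_0=\lceil\delta^{-1}\Lambda^{\omega-1}\rceil,\qquad \rho=\delta\Lambda^3,
$$
$$
\psi(z)=\phi(z)\,\mathbf 1_{\{\|z\|>\rho\}},\qquad
\chi(z)=\min\big(1,\ 2\delta/\|z\|\big)\,\mathbf 1_{\{\|z\|\le\rho\}} .
$$

\emph{The drift.} For $\|z\|\ge2\delta$, \eqref{der} gives
$|\phi(z)|\le C\delta/\|z\|$ and $|\phi'(z)|\le C\delta/\|z\|^2$. Hence
$\Var\psi\le C\delta/\rho=C\Lambda^{-3}$, and $|\phi-\psi|\le C\chi$ wherever
$\chi<1$. Furthermore
$$
\int\psi=\int_{1-\rho}^{1-\rho+\delta}f-\int_\rho^{\rho+\delta}f
=(B-A+o(1))\,\delta\Lambda .
$$
Suppose that $m_0\le m\le N$ and $\chi^{(m)}(z)<1$. Since $N\le\delta^{-2}$, the
error in \eqref{disc} for $\psi$ is bounded by a constant. So, for small
$\delta$,
$$
|\phi^{(m)}(z)|\ge|\psi^{(m)}(z)|-C\ge\tfrac12|B-A|\,\Lambda^\omega-C>2 .
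$$
In view of \eqref{coc}, we have proved that
\begin{equation}\label{cost}
n,\ n+m\in\cN,\quad m\ge m_0\quad\Longrightarrow\quad
\chi^{(m)}(x+n\alpha)\ge1 .
\end{equation}

\emph{The count.} Let $n_1=\min\cN$, and let $n_{i+1}$ be the first element of
$\cN$ that is at least $n_i+m_0$, for as long as there is one. The intervals
$[n_i,n_i+m_0)$ cover $\cN$. Summing \eqref{cost} over the pairs $n_i,n_{i+1}$
shows that there are at most $1+\chi^{(N)}(x)$ of them. Thus
$$
\#\cN\le m_0\big(1+\chi^{(N)}(x)\big).
$$
By \eqref{gap} there is a denominator $q$ with
$$
\delta^{-1}\Lambda^{2\omega-1}\le q\le C\delta^{-1}\Lambda^{2\omega}\log^2\Lambda.
$$
We have $\chi\ge0$, $\Var\chi=2$ and $\int\chi\le C\delta\log\Lambda$. Covering
$[0,N)$ by blocks of length $q$ and applying \eqref{DK}, we obtain
$\chi^{(N)}(x)\le(1+N/q)(2+q\int\chi)$. Therefore
\begin{align*}
\frac{\#\cN}N&\le\frac{m_0}N\Big(3+q\int\chi\Big)+\frac{2m_0}q+m_0\int\chi\\
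&\le C\Lambda^{-3\omega}\Lambda^{2\omega}\log^3\Lambda+C\Lambda^{-\omega}
+C\Lambda^{\omega-1}\log\Lambda .
\end{align*}
For small $\delta$ this is at most $\Lambda^{-\omega/2}$, so we may take
$\sigma=\omega/2$.
\end{proof}

\section{Kochergin flows, proof of Theorem \ref{main2}}\label{Koch}

Theorem \ref{main2} follows from Propositions \ref{upper} and \ref{lower} and
the next statement, by letting $\tau\to1+\gamma$.

\begin{pr}\label{shK}
A Kochergin flow with $\alpha\in\cD$ is $\tau$-shearing for every
$\tau\in(1,1+\gamma)$.
\end{pr}

Here convexity confines the set where $|\phi^{(m)}|\le2$ to a few short arcs,
and every orbit of the rotation visits these arcs rarely.

\begin{proof}
Fix $\omega$ with $1/(1+\gamma)<\omega<1/\tau$. Let $\delta>0$, $x$ and $N$ be
as in Definition \ref{shear}, so that $\delta^{-1/\tau}\le N\le\delta^{-2}$. Put
$$
\cN=\cN(x,\delta,N),\quad\Lambda=\log(1/\delta),\quad
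m_0=\lceil\delta^{-\omega}\rceil,\quad M=\lceil\Lambda\rceil,
$$
and let $U_m=\{z\in\T:|\phi^{(m)}(z)|\le2\}$.

\emph{The arcs.} Let $m_0\le m\le Mm_0$, so that $m=\delta^{-\omega+o(1)}$. By
\eqref{disc}, applied to the indicator of an arc centred at $0$, every orbit
segment of length $m$ comes within $C(\log m)^3/m$ of $0$. Hence \eqref{der}
gives
$$
(f^{(m)})''\ge C^{-1}\big(m/\log^3m\big)^{2+\gamma}-Cm\ge m^{2+\gamma-o(1)}
$$
away from the points $-i\alpha$, $0\le i<m$. Remove from $\T$ the $m$ arcs
$[-i\alpha-\delta,-i\alpha]$. At most $m$ arcs remain, and on each of them
$$
(\phi^{(m)})'(z)=\int_z^{z+\delta}(f^{(m)})''\ge\delta\,m^{2+\gamma-o(1)} .
$$
So each remaining arc meets $U_m$ in an interval of length at most
$4\delta^{-1}m^{-2-\gamma+o(1)}$. It follows that $U_m$ is covered by $2m$ arcs
of total length at most
$$
m\delta+4\delta^{-1}m^{-1-\gamma+o(1)}
\le\delta^{1-\omega+o(1)}+\delta^{\omega(1+\gamma)-1+o(1)} .
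$$
Both exponents are positive. Thus, for some fixed $\nu>0$ and all small
$\delta$, the set $U=\bigcup_{i=1}^MU_{im_0}$ is covered by $2M^2m_0$ arcs of
total length at most $\delta^\nu$. Applying \eqref{disc} to the indicator of
each arc, we get
\begin{equation}\label{visits}
\#\{0\le n<N:\ x+n\alpha\in U\}\le N\delta^\nu+CM^2m_0\Lambda^3 .
\end{equation}

\emph{The count.} If $n\in\cN$ and $x+n\alpha\notin U$, then by \eqref{coc} none
of $n+m_0,\dots,n+Mm_0$ belongs to $\cN$. Each residue class modulo $m_0$
therefore contains at most $1+N/(Mm_0)$ such $n$. Together with \eqref{visits}
this gives
$$
\frac{\#\cN}N\le\frac1M+\frac{m_0}N+\delta^\nu+\frac{CM^2m_0\Lambda^3}N
\le\frac1\Lambda+\delta^\nu+\delta^{1/\tau-\omega+o(1)} .
$$
For small $\delta$ this is at most $\Lambda^{-1/2}$, so we may take
$\sigma=1/2$.
\end{proof}

\begin{uw}
The bounds in Propositions \ref{upper} and \ref{lower} hold for all large $r$.
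Both theorems therefore remain true with $\limsup$ in place of $\liminf$ in the
definition of $h^\beta_s$.
\end{uw}

\end{document}
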